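\documentclass[11pt, reqno, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The exact hill condition]{The exact Bellman condition for the hill property\\ and Gaussian inequalities of Pr\'ekopa--Leindler type}
\author{Claude}
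\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all continuous functions $B$ of $n$ variables such that
\[
B\Big(\int u_1\,d\gamma,\dots,\int u_n\,d\gamma\Big)\ge \inf_x B\big(u_1(A_1^*x),\dots,u_n(A_n^*x)\big)
\]
for all bounded continuous $u_j$. Here $\gamma$ is the Gaussian measure and the $A_j^*$ are arbitrary linear surjections. Ivanisvili and Volberg found a sufficient condition: a Bellman differential inequality involving one fixed covariance matrix, together with an assumption at infinity. We show that the differential inequality becomes necessary and sufficient once the matrix may depend on the point and on the direction. No smoothness, monotonicity, nondegeneracy or assumption at infinity is needed, and neither dependence can be removed. The same condition is necessary and sufficient for measurable $u_j$ if $B$ is monotone, or is $C^2$ and satisfies a full rank assumption. For measurable $u_j$ and a general continuous $B$ we show that no local criterion exists.
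\end{abstract}

\maketitle

\section{Introduction: which functions $B$ obey the minimum principle}
\label{intro}

This paper starts from the work of Ivanisvili and Volberg \cite{IV} and of Ivanisvili \cite{Iv}. In \cite{IV} the heat flow argument of Borell \cite{Bo} and Barthe--Huet \cite{BH} was turned into a general sufficient condition for inequalities of Pr\'ekopa--Leindler and Ehrhard type. In \cite{Iv} that condition was shown to be necessary for three functions evaluated at $x$, $y$ and $ax+by$, when the Bellman function is $C^3$ and its partial derivatives do not vanish. We find the necessary and sufficient condition for any number of functions and any linear maps.

Throughout, $B$ is a real function on a product of open intervals $\Omega=\Omega_1\times\dots\times\Omega_n$, and $B_j$, $B_{ij}$ are its partial derivatives when they exist. We fix matrices $A_j$ of size $k\times k_j$ and rank $k_j\ge1$, and we put $A=(A_1,\dots,A_n)$. When $k_j=1$ we write $a_j$ for $A_j$. The standard Gaussian measure in any dimension is denoted by $\gamma$. For $p\in\R^n$ let $\supp p=\{j:p_j\ne0\}$.

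\subsection{Initial data and the minimum principle}
By \emph{data} we mean Borel functions $u_j:\R^{k_j}\to\Omega_j$, each taking values in a compact subset of $\Omega_j$. Let $P_tf(y)=\int f(y+\sqrt t\,z)\,d\gamma(z)$, so that $\partial_tP_tf=\frac12\Delta P_tf$. We write
\[
\vec u(x)=\big(u_j(A_j^*x)\big)_{j=1}^n,\qquad \vec u(x,t)=\big(P_tu_j(A_j^*x)\big)_{j=1}^n,\qquad x\in\R^k .
\]
The inequality we study is
\begin{equation}\label{MP}
B\Big(\int u_1\,d\gamma,\dots,\int u_n\,d\gamma\Big)\ \ge\ \essinf_{x\in\R^k}B(\vec u(x)).
\end{equation}
Suppose that it holds for all data, or for all continuous data. Applying it to $u_j(A_j^*x+\sqrt t\,\cdot)$ we get $B(\vec u(x,t))\ge\essinf B(\vec u)$ for all $x$ and all $t>0$. So \eqref{MP} is the minimum principle for $B(\vec u(x,t))$.

\subsection{The Bellman inequality with a fixed matrix}
For $J\subset\{1,\dots,n\}$ consider the following set of symmetric $k\times k$ matrices:
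\[
\CC_J=\{C\ge0:\ A_j^*CA_j=I\ \text{ for all } j\in J\},\qquad \CC=\CC_{\{1,\dots,n\}} .
\]
For $B\in C^2$ put $T=(B_1A_1,\dots,B_nA_n)$, and let $A^*CA\bullet\Hess B$ be the matrix with blocks $B_{ij}A_i^*CA_j$. The hypothesis of \cite[Theorems 2 and 4]{IV} is
\begin{equation}\label{old}
\text{there is } C\in\CC\text{ such that }\ A^*CA\bullet\Hess B\le0\ \text{ on }\ker T\ \text{ at every point of }\Omega .
\end{equation}
(There one only asks that $A_j^*CA_j>0$; a linear change of variable in $u_j$ makes this matrix the identity.) The conclusion is that $B(\vec u(x,t))$ stays nonnegative if it is nonnegative at $t=0$, provided that the data are smooth and that
\begin{equation}\label{infty}
\liminf_{|x|\to\infty}\ \inf_{0\le t\le t_0}B(\vec u(x,t))\ge0\quad\text{for every }t_0>0 .
\end{equation}

\subsection{The Bellman inequality with a moving matrix}
We reverse the order of the quantifiers in \eqref{old}, and we disregard the variables in which the derivative vanishes.

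\begin{df}
Let $p\in\R^n$, let $J=\supp p$, and let $M$ be a symmetric $n\times n$ matrix. The pair $(p,M)$ is \emph{admissible} if for all vectors $\xi_j\in\R^{k_j}$, $j\in J$,
\begin{equation}\label{new}
\sum_{j\in J}p_jA_j\xi_j=0\quad\Longrightarrow\quad \sum_{i,j\in J}M_{ij}\La CA_i\xi_i,A_j\xi_j\Ra\le0\ \text{ for some }C\in\CC_J .
\end{equation}
A lower semicontinuous function $B$ satisfies the \emph{hill condition} if $(\nabla\phi(z),\Hess\phi(z))$ is admissible whenever $\phi\in C^2$ and $B-\phi$ has a local minimum at $z\in\Omega$.
\end{df}

This is the usual viscosity interpretation of a differential inequality \cite{CIL}. Every pair $(0,M)$ is admissible.

\begin{remark}\label{mono}
Put $\xi_j=0$ for $j\notin J$ and define $L_\xi:\R^k\to\R^n$ by $(L_\xi x)_j=\La A_j\xi_j,x\Ra$. Then \eqref{new} says that if $L_\xi^*p=0$, then $\tr(CL_\xi^*ML_\xi)\le0$ for some $C\in\CC_J$. The range of such an $L_\xi$ lies in $p^\perp$. Hence, if $(p,M)$ is admissible, $\lambda>0$, and $M'\le\lambda M$ on $p^\perp$, then $(\lambda p,M')$ is admissible. In particular, for $B\in C^2$ the hill condition just says that $(\nabla B,\Hess B)$ is admissible at every point. So it follows from \eqref{old}.
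\end{remark}

Our main result is Theorem~\ref{main} in Section~\ref{cont}: \emph{a continuous function $B$ satisfies \eqref{MP} for all continuous data if and only if it satisfies the hill condition.} In particular, \eqref{infty} is never needed.

In Section~\ref{meas} we pass to Borel data. The criterion stays the same if $B$ is monotone in each variable. It also stays the same if $B\in C^2$ and $T$ has full rank, which is the usual setting of \cite{IV}. For real analytic $B$ one has to add exactly one requirement, quasiconcavity in each variable.

Section~\ref{red} makes the criterion explicit in several cases. Section~\ref{ex} shows that $C$ must be allowed to depend on the point and on $\xi$, so that \eqref{old} is not necessary. It also shows that for Borel data some restriction on $B$ is unavoidable. Section~\ref{review} compares the results with earlier work.

\section{Continuous initial data: the hill condition is necessary and sufficient}
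\label{cont}

We allow $B$ to be semicontinuous, because this lets us treat a single level set as well.

\begin{theorem}\label{main}
Let $B$ be lower semicontinuous and locally bounded on $\Omega$. The following are equivalent:
\begin{itemize}
\item[(i)] $B$ satisfies the hill condition;
\item[(ii)] for all continuous data, $B(\int u_1d\gamma,\dots,\int u_nd\gamma)$ is at least the minimum of $B$ on the closure of $\vec u(\R^k)$.
\end{itemize}
In particular, a continuous $B$ satisfies \eqref{MP} for all continuous data if and only if it satisfies the hill condition.
\end{theorem}

\begin{cor}\label{level}
Let $B\in C^2(\Omega)$ and $\nabla B\neq0$ on $\{B=0\}$. The implication
\begin{equation}\label{lev}
\inf_xB(\vec u(x))>0\quad\Longrightarrow\quad B\Big(\int u_1\,d\gamma,\dots,\int u_n\,d\gamma\Big)>0
\end{equation}
holds for all continuous data if and only if $(\nabla B,\Hess B)$ is admissible on $\{B=0\}$. If some $B_j$ never vanishes, the same is true with $\ge$ on both sides of \eqref{lev}.
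\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $\mathbf 1_{\{B>0\}}$. Suppose that $\mathbf 1_{\{B>0\}}-\phi$ has a local minimum at $z$ and $\nabla\phi(z)\ne0$. Then $B(z)=0$, and $z$ is a local maximum of $\phi$ on $\{B\le0\}$. So at $z$ we have $\nabla\phi=\lambda\nabla B$ with $\lambda>0$, and $\Hess\phi\le\lambda\Hess B$ on $(\nabla B)^\perp$. Conversely, at each zero of $B$ one can take $\phi=B$. The first claim now follows from Remark~\ref{mono}. For the second, add a small constant of the appropriate sign to $u_j$.
\end{proof}

Below, $E_J\subset\R^k$ is the sum of the ranges of the $A_j$, $j\in J$. The vectors $A_j^*x$, $j\in J$, depend only on the projection of $x$ onto $E_J$, and on $E_J$ the quantity $\sum_{j\in J}|A_j^*x|^2$ is comparable to $|x|^2$.

\subsection{The proof of Theorem~\ref{main}: necessity}
As in \cite{Iv}, we test the inequality on functions that are quadratic near the origin. A separation argument produces their coefficients.

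\begin{lemma}\label{sep}
Suppose that $(p,M)$ is not admissible, and let $J=\supp p$. Then there are $\xi=(\xi_j)_{j\in J}$ and symmetric $k_j\times k_j$ matrices $Y_j$ such that
\[
L_\xi^*p=0,\qquad \sum_{j\in J}\tr Y_j<0,\qquad L_\xi^*ML_\xi+\sum_{j\in J}A_jY_jA_j^*>0\ \text{ on }E_J .
\]
\end{lemma}

\begin{proof}
Take $\xi$ for which \eqref{new} fails, and put $S=L_\xi^*ML_\xi$. We identify symmetric operators on $E_J$ with symmetric matrices vanishing on $E_J^\perp$. If the $Y_j$ do not exist, the convex cone
\[
\Big\{\lambda S+\sum_{j\in J}A_jY_jA_j^*:\ \lambda>0,\ \sum_{j\in J}\tr Y_j<0\Big\}
\]
misses the open cone of positive definite operators on $E_J$. Separating the two cones gives a nonzero $C\ge0$ on $E_J$ such that
\[
\lambda\tr(CS)+\sum_{j\in J}\tr(A_j^*CA_jY_j)\le0\quad\text{whenever }\lambda\ge0,\ \sum_{j\in J}\tr Y_j\le0 .
\]
Hence $\tr(CS)\le0$, and $A_j^*CA_j=\mu I$ for all $j\in J$ with one number $\mu\ge0$. If $\mu=0$, then $CA_j=0$ for all $j\in J$, and so $C=0$. Thus $\mu>0$, and $C/\mu\in\CC_J$ contradicts the choice of $\xi$.
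\end{proof}

Suppose that (i) fails. After adding constants we have $\phi\le B$ near a point $z$, $\phi(z)=B(z)=0$, and the pair $(p,M)=(\nabla\phi(z),\Hess\phi(z))$ is not admissible. Take $J,\xi,Y_j$ from Lemma~\ref{sep}. For $j\in J$ let $\sigma_j$ be the sign of $p_j$ and let
\[
q_j(y)=\La\xi_j,y\Ra+\frac{\La Y_jy,y\Ra}{2p_j}.
\]
For $j\notin J$ let $q_j=0$. The function $\phi(z+\vec q(x))$ has zero gradient at $x=0$, and its Hessian there is positive definite on $E_J$. So for small $\rho>0$
\begin{equation}\label{near}
\phi(z+\vec q(x))\ge0\quad\text{if } |A_j^*x|\le\rho\text{ for all }j\in J .
\end{equation}
Choose $\eta,c>0$ so that the cube $z+[-2\eta,2\eta]^n$ lies in $\Omega$ and on this cube
\begin{equation}\label{cube}
\phi\le B,\qquad \sigma_j\phi_j>0\ \ (j\in J),\qquad \sum_{j\in J}\frac{\phi_j}{p_j}\tr Y_j\le-c .
\end{equation}
Take $\rho$ so small that $\omega(\rho):=\max_j\max_{|y|\le\rho}|q_j(y)|\le\eta$. Let $0\le\chi\le1$ be continuous, equal to $1$ near the origin and to $0$ for $|y|\ge\rho$. Put
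\[
u_j=z_j+\chi q_j+(1-\chi)\sigma_j\eta\quad(j\in J),\qquad u_j=z_j\quad(j\notin J).
\]

We claim that $\phi(\vec u(x))\ge0$ for all $x$, if $\rho$ is small. For $x$ as in \eqref{near} this follows from $\sigma_j\phi_j>0$. For any other $x$, some coordinate $\ell\in J$ of $\vec u(x)$ equals $z_\ell+\sigma_\ell\eta$, while $\sigma_j(u_j-z_j)\ge-\omega(\rho)$ for all $j\in J$. Since $\phi(z+\sigma_\ell\eta e_\ell)>0$ and $\omega(\rho)\to0$, the claim follows.

As $t\to0$ we have $d_j(t):=P_tu_j(0)-z_j=t\tr Y_j/(2p_j)+o(t)$ for $j\in J$, and $d_j(t)=0$ for $j\notin J$. The data $u_j(\sqrt t\,y)-d_j(t)$ have Gaussian means $z_j$. By the claim and \eqref{cube}, on the closure of their joint range $B\ge\phi\ge ct/2-o(t)>0=B(z)$ for small $t$. So (ii) fails. \qed

\subsection{The hill property at a minimum point}
From here to the end of the section $B$ satisfies (i). The next lemma is the hill property of \cite{IV} for a function $B$ that need not be smooth.

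\begin{lemma}\label{hill}
Let $z\in\Omega$, $p\in\R^n$ and $J\subset\supp p$. For $j\in J$ let $g_j$ be $C^2$ near $0\in\R^{k_j}$ with $g_j(0)=0$, and let $g_j=0$ for $j\notin J$. Suppose that for some $K>0$
\begin{equation}\label{touch}
B(z+\vec g(x)+h)\ge B(z)+\La p,h\Ra-K|h|^2
\end{equation}
for all small $x\in E_J$ and $h\in\R^n$. Then $\sum_{j\in J}p_j\Delta g_j(0)\ge0$.
\end{lemma}

\begin{proof}
Put $\xi_j=\nabla g_j(0)$, $L=L_\xi$, and
\[
S=\sum_{j\in J}p_jA_j\Hess g_j(0)A_j^*,\qquad R=\sum_{j\in J}A_jA_j^* .
\]
The choice $h=-\vec g(x)$ in \eqref{touch} gives $\La p,Lx\Ra\ge-O(|x|^2)$, so $L^*p=0$. Therefore $\La p,\vec g(x)\Ra=\frac12\La Sx,x\Ra+o(|x|^2)$. Fix $\eps>0$ and consider the quadratic form
\[
q(w,x)=\tfrac12\La(S+\eps R)x,x\Ra+2K|w-Lx|^2,\qquad w\in\R^n,\ x\in E_J .
\]
Take $h=w-\vec g(x)$ in \eqref{touch}. Since $|h|^2\le2|w-Lx|^2+O(|x|^4)$, for small $w$ and $x$ we get
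\begin{equation}\label{quad}
B(z+w)\ge B(z)+\La p,w\Ra-q(w,x)+\tfrac\eps4\La Rx,x\Ra .
\end{equation}
With $w=0$ this shows that $q(0,\cdot)$ is positive definite on $E_J$. So $q(w,\cdot)$ attains its minimum at a point $x(w)$ that depends linearly on $w$, and this minimum equals $-\frac12\La Mw,w\Ra$ for a symmetric matrix $M$. Putting $x=x(w)$ in \eqref{quad} gives $B(z+w)\ge B(z)+\La p,w\Ra+\frac12\La Mw,w\Ra$ for small $w$. Hence $(p,M)$ is admissible, and there is $C\in\CC_{\supp p}\subset\CC_J$ with $\tr(CL^*ML)\le0$.

On the other hand, $-\frac12\La MLx,Lx\Ra\le q(Lx,x)$ for $x\in E_J$. Thus the matrix $S+\eps R+L^*ML$, which vanishes on $E_J^\perp$, is nonnegative. Consequently
\[
0\le\tr\big(C(S+\eps R)\big)=\sum_{j\in J}p_j\Delta g_j(0)+\eps\sum_{j\in J}k_j .
\]
Let $\eps\to0$.
\end{proof}

\subsection{The hill property at an approximate minimum point}
To do without \eqref{infty} we need a version of Lemma~\ref{hill} that tolerates a small error. The difficulty is that \eqref{new} changes abruptly when a coordinate of $p$ vanishes. We use a penalty of fourth order, a device familiar from the level set theory of mean curvature flow \cite{CGG,ES}. It allows us to freeze, at a negligible cost, the variables for which $p_j$ is small. Put $\alpha=3^{-n}/12$.

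\begin{lemma}\label{approx}
Given $\Lambda,N,d>0$, there are $K>0$ and $s_0\in(0,1)$, depending only on $\Lambda,N,d$ and $A$, with the following property. Let $f_j\in C^3(\R^{k_j})$ have derivatives of orders $1,2,3$ bounded by $N$, and put
\[
\Psi(w,x)=B(w)+\Lambda\sum_{j=1}^n\big(w_j-f_j(A_j^*x)\big)^4 .
\]
Suppose that the ball $\{|w-z|\le d\}$ lies in $\Omega$, that $v=z-\vec f(0)$ satisfies $|v|\le d$, and that for some $0<s\le s_0$
\begin{equation}\label{almost}
\Psi(w,x)\ge\Psi(z,0)-s|x|\quad\text{for } |w-z|\le d,\ x\in\R^k .
\end{equation}
Then, with $p_j=-4\Lambda v_j^3$, we have $\sum_{j=1}^np_j\Delta f_j(0)\ge-Ks^{2\alpha}$.
\end{lemma}

\begin{proof}
All constants below depend only on $\Lambda,N,d,A$, and $s_0$ is taken small enough in terms of them.

Let $\theta_i=s^{3^i\alpha}$, $i=0,\dots,n$. The $n+1$ intervals $[\theta_i^3,\theta_i)$ are disjoint, so one of them, say $[\theta^3,\theta)$, contains none of the numbers $|v_j|$. Note that $\theta\le s^\alpha$ and $s\le\theta^{12}$. Put $J=\{j:|v_j|\ge\theta\}$. Then
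\[
|p_j|\ge4\Lambda\theta^3\ \ (j\in J),\qquad |v_j|<\theta^3\ \ (j\notin J).
\]
The terms with $j\notin J$ contribute $O(\theta^9)$ to the sum. So we may assume $J\ne\emptyset$, and it is enough to prove
\begin{equation}\label{goal}
\sum_{j\in J}p_j\Delta f_j(0)\ge-K\theta^2 .
\end{equation}

Define
\[
g_j(y)=f_j(y)-f_j(0)+\frac{\theta^3}{p_j}|y|^2\quad(j\in J),\qquad g_j=0\quad(j\notin J).
\]
The coefficients $\theta^3/p_j$ are at most $1/(4\Lambda)$ in absolute value. Consider $w=z+\vec g(x)+h$, where $(x,h)$ ranges over
\[
G=\{(x,h)\in E_J\times\R^n:\ |x|\le\theta^2,\ |h|\le\theta^4\}.
\]
Then $|w-z|\le d$. For $j\in J$ we have $w_j-f_j(A_j^*x)=v_j+h_j+\theta^3|A_j^*x|^2/p_j$, and Taylor's formula gives
\[
\Lambda\big(w_j-f_j(A_j^*x)\big)^4-\Lambda v_j^4\le-p_jh_j-\theta^3|A_j^*x|^2+K(|h|^2+|x|^4).
\]
For $j\notin J$ we have $w_j-f_j(A_j^*x)=v_j+h_j+O(|x|)$, and the same difference is at most $K(\theta^{12}+|h|^2+|x|^4)$. Let $\bar p$ agree with $p$ on $J$ and vanish off $J$. From \eqref{almost} and $s\le\theta^{12}$ we obtain
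\[
B(w)-B(z)\ge\La\bar p,h\Ra+\theta^3\sum_{j\in J}|A_j^*x|^2-K_1\big(|h|^2+|x|^4+\theta^{12}\big).
\]
Since $|x|^4\le\theta^4|x|^2$ on $G$, there is a constant $c>0$ such that
\[
F(x,h):=B(w)-B(z)-\La\bar p,h\Ra+(K_1+1)|h|^2\ \ge\ |h|^2+c\,\theta^3|x|^2-K_1\theta^{12}.
\]
So $F>0$ when $|x|=\theta^2$ or $|h|=\theta^4$, while $F(0,0)=0$. The lower semicontinuous function $F$ therefore attains its minimum over $G$ at an interior point $(x',h')$.

This minimality is exactly \eqref{touch}, with the constant $K_1+1$, for the point $z+\vec g(x')+h'$, the functions $g_j(A_j^*x'+\cdot)-g_j(A_j^*x')$, and the vector $p'=\bar p-2(K_1+1)h'$. As $|p'-\bar p|\le K\theta^4$, we have $\frac12\le p_j'/p_j\le2$ for $j\in J$. In particular $J\subset\supp p'$, and Lemma~\ref{hill} gives
\[
\sum_{j\in J}p'_j\Big(\Delta f_j(A_j^*x')+\frac{2k_j\theta^3}{p_j}\Big)\ge0 .
\]
Since $|x'|\le\theta^2$ and the $p_j$ are bounded, \eqref{goal} follows.
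\end{proof}

\subsection{The proof of Theorem~\ref{main}: sufficiency}
Take continuous data, and let $m$ be the minimum of $B$ on the closure of $\vec u(\R^k)$. All values $\vec u(x,t)$ lie in a compact box $Q_0\subset\Omega$. Choose $d>0$ and a compact box $Q\subset\Omega$ containing the closed $2d$-neighborhood of $Q_0$. Fix $\delta>0$. Since $B$ is bounded and lower semicontinuous on $Q$, we can fix $\Lambda$ so large that the function $w\mapsto B(w)+\Lambda\sum(w_j-\zeta_j)^4$ on $Q$ has two properties:
\begin{itemize}
\item[(a)] if $\zeta\in Q_0$, all its minimum points are within distance $d$ of $\zeta$;
\item[(b)] if $\zeta\in\vec u(\R^k)$, its minimum is at least $m-\delta$.
\end{itemize}
For $\eps>0$ the function
\[
\Theta(w,x,t)=B(w)+\Lambda\sum_{j=1}^n\big(w_j-P_tu_j(A_j^*x)\big)^4+\eps|x|+\delta t^\alpha
\]
is lower semicontinuous on $Q\times\R^k\times[0,1]$ and tends to infinity with $|x|$. Let $(z,x_0,t_0)$ be a minimum point.

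Suppose that $t_0>0$. The functions $f_j(y)=P_{t_0}u_j(A_j^*x_0+\sqrt{t_0}\,y)$ have derivatives of orders $1,2,3$ bounded by a number $N$ that depends only on the $k_j$ and $\|u_j\|_\infty$. By (a) and minimality, the hypotheses of Lemma~\ref{approx} hold with $s=\eps\sqrt{t_0}$, provided $\eps\le s_0$. Hence
\[
\partial_t\Theta(z,x_0,t_0)=\frac1{2t_0}\sum_{j=1}^np_j\Delta f_j(0)+\delta\alpha t_0^{\alpha-1}\ge\big(\delta\alpha-K\eps^{2\alpha}\big)t_0^{\alpha-1}.
\]
The constants $K$ and $s_0$ do not depend on $\eps$. If $\eps$ is small, this derivative is positive, which is impossible at a minimum point with $t_0>0$.

So $t_0=0$ for small $\eps$, and (b) gives
\[
m-\delta\le\min\Theta\le\Theta(\vec u(0,1),0,1)=B(\vec u(0,1))+\delta .
\]
Since $\vec u(0,1)=(\int u_j\,d\gamma)_{j=1}^n$ and $\delta$ is arbitrary, (ii) follows. \qed

\section{Measurable initial data}
\label{meas}

In this section $B$ is continuous. If \eqref{MP} holds for all Borel data, then $B$ is \emph{separately quasiconcave}: its superlevel sets meet every line parallel to a coordinate axis in an interval. To see this, let one $u_j$ take two values and let the others be constant.

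We call $B$ \emph{separately unimodal} if its restriction to each such line is constant near each of its local minimum points. Equivalently, the restriction strictly increases, then is constant, then strictly decreases, where any of the three pieces may be missing. This differs from separate quasiconcavity only in that flat pieces below the top are forbidden. We call $B$ \emph{monotone} if, for each $j$, it is nondecreasing in $u_j$ on all of $\Omega$ or nonincreasing in $u_j$ on all of $\Omega$.

\begin{theorem}\label{borel}
Let a continuous function $B$ satisfy the hill condition.
\begin{itemize}
\item[(i)] If $B$ is separately unimodal, then \eqref{MP} holds for all Borel data.
\item[(ii)] If $B$ is monotone, then \eqref{MP} holds for all $\gamma$-integrable Borel functions $u_j:\R^{k_j}\to\Omega_j$.
\end{itemize}
\end{theorem}

\begin{cor}\label{iff}
\begin{itemize}
\item[(i)] Let $B$ be real analytic, or let it be continuous and nonconstant on every segment parallel to a coordinate axis. Then \eqref{MP} holds for all Borel data if and only if $B$ is separately quasiconcave and satisfies the hill condition.
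\item[(ii)] Let $B$ be continuous and monotone, or let $B\in C^2$ with $T$ of rank $k$ everywhere. Then \eqref{MP} holds for all Borel data if and only if $B$ satisfies the hill condition.
\end{itemize}
\end{cor}

\begin{proof}
Necessity has already been proved. In (i), separate quasiconcavity implies separate unimodality, and Theorem~\ref{borel} applies. For (ii) it remains to show that if $B\in C^2$ satisfies the hill condition and $T$ has rank $k$, then $B$ is separately unimodal.

Let $B_\ell(z)=0$ and $J=\supp\nabla B(z)$. Then $E_J=\R^k$. So we can fix a unit vector $\eta_\ell$ and vectors $\eta_j$, $j\in J$, with $A_\ell\eta_\ell+\sum_{j\in J}A_j\eta_j=0$. At a point near $z$ where $B_\ell\ne0$, apply \eqref{new} with $\xi_\ell=\eta_\ell$, with $\xi_j=(B_\ell/B_j)\eta_j$ for $j\in J$, and with the other $\xi_j$ equal to zero. We have $|\La CA_i\xi_i,A_j\xi_j\Ra|\le|\xi_i||\xi_j|$ and $\La CA_\ell\xi_\ell,A_\ell\xi_\ell\Ra=1$. Therefore $B_{\ell\ell}\le K|B_\ell|$ at such points, with a constant $K$.

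Thus $b(s)=B_\ell(z+se_\ell)$ satisfies $b(0)=0$, and $b'\le K|b|$ for small $s$ with $b(s)\ne0$. By Gronwall's inequality, $b\le0$ for small $s>0$ and $b\ge0$ for small $s<0$. So every critical point of $B$ on a coordinate line is a local maximum on that line. If it is also a local minimum, $B$ is constant on the line near it.
\end{proof}

\begin{remark}\label{closed}
Suppose that $\Omega$ is bounded and $B$ is continuous on its closure. Then \eqref{MP} extends to functions with values in the closed intervals: contract them slightly toward the centers of the intervals and pass to the limit.
\end{remark}

\subsection{The proof of Theorem~\ref{borel}(i)}
Let $Z$ be the closure of $\{\vec u(x,t):x\in\R^k,\ t>0\}$. It is a compact subset of $\Omega$. Suppose that \eqref{MP} fails, so that
\begin{equation}\label{gap}
m:=\min_ZB\ <\ m_0:=\essinf B(\vec u).
\end{equation}

\emph{Step 1: a generic shift.} We claim that, after adding small constants to the $u_j$, we have \eqref{gap} together with the following property. There are a set $J$, possibly empty, signs $\sigma_j$ for $j\in J$, and $c,r>0$ such that
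\begin{equation}\label{cone}
B(z+h)\ge m+c\sum_{j\in J}|h_j|\quad\text{if } z\in Z,\ h\in[-r,r]^n,\ \sigma_jh_j\ge0\ (j\in J).
\end{equation}

Take a small $\rho>0$ and put
\[
\mu(w)=\min_{z\in Z}B(z+w),\qquad \mu_\Lambda(v)=\min_{|w|\le2\rho}\big[\mu(w)+\Lambda|w-v|^2\big].
\]
Fix $\Lambda$ so large that for $|v|<\rho$ the last minimum is attained in $|w|<2\rho$. The function $\mu_\Lambda(v)-\Lambda|v|^2$ is concave. So $\mu_\Lambda$ is locally Lipschitz, and its gradient exists almost everywhere and is continuous on the set where it exists \cite[Theorem 25.5]{Ro}.

Choose a point of differentiability $v_0$, $|v_0|<\rho$, for which $J=\supp\nabla\mu_\Lambda(v_0)$ has the largest cardinality. Let $\sigma_j$ be the sign of $\partial_j\mu_\Lambda(v_0)$. Almost everywhere near $v_0$ we have $\sigma_j\partial_j\mu_\Lambda\ge c>0$ for $j\in J$, by continuity, and $\partial_j\mu_\Lambda=0$ for $j\notin J$, by maximality. Let $w_0$ be a minimum point in the definition of $\mu_\Lambda(v_0)$. For small $r$ and for $h$ as in \eqref{cone},
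\[
\mu(w_0+h)-\mu(w_0)\ge\mu_\Lambda(v_0+h)-\mu_\Lambda(v_0)\ge c\sum_{j\in J}|h_j| .
\]
Add $w_0$ to the data, and redefine $Z,m,m_0$ accordingly. Then \eqref{cone} holds, and \eqref{gap} persists if $\rho$ is small. We also take $r$ so small that the $u_j\pm r$ are still data.

\smallskip
\emph{Step 2: the functions $u_j$, $j\in J$, stop oscillating.} We claim that there are $z\in Z$ and points $(x_i,t_i)$ such that
\begin{equation}\label{flat}
B(z)=m,\qquad\vec u(x_i,t_i)\to z,\qquad P_{t_i}|u_j-z_j|(A_j^*x_i)\to0\quad(j\in J).
\end{equation}

Fix $\eps>0$ and $(x_0,t_0)$ with $B(\vec u(x_0,t_0))<m+\eps$. For $j\in J$, Lusin's theorem gives an open set $O_j$ with compact complement such that the restriction of $u_j$ to the complement is continuous and $P_{t_0}\mathbf 1_{O_j}(A_j^*x_0)$ is as small as we wish. Put $f_j=u_j+r\sigma_j\mathbf 1_{O_j}$ for $j\in J$, and $f_j=u_j$ otherwise. We choose the $O_j$ so that $B(\vec f(x_0,t_0))<m+\eps$.

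Let $0<t<t_0$. Theorem~\ref{main}, applied to the continuous data $P_tf_j$, gives a point $x$ with $B(\vec f(x,t))<m+\eps$. By \eqref{cone},
\[
|\vec f(x,t)-\vec u(x,t)|\le r\sum_{j\in J}P_t\mathbf 1_{O_j}(A_j^*x)\le\eps/c .
\]
Let $j\in J$ and $y=A_j^*x$, and let $X,X'$ be independent standard Gaussian vectors. Since $u_j$ is uniformly continuous on the complement of $O_j$,
\[
P_t|u_j-P_tu_j(y)|(y)\le\mathbb E\,\big|u_j(y+\sqrt tX)-u_j(y+\sqrt tX')\big|\le\frac{4\|u_j\|_\infty\,\eps}{cr}+o(1)
\]
as $t\to0$, with $o(1)$ independent of $x$. Choose $t$ so that the last term is below $\eps$. Letting $\eps\to0$ along a suitable sequence, we obtain \eqref{flat}.

\smallskip
\emph{Step 3: a path down to $t=0$.} Put $u^i_j(y)=u_j(A_j^*x_i+\sqrt{t_i}\,y)$. For $j\in J$ these functions are uniformly bounded and tend to $z_j$ in $L^1(\gamma)$. Hence $P_1u_j^i\to z_j$ locally uniformly. Moreover, $\sup_{0<t\le1}|P_tu^i_j-z_j|\to0$ in measure on bounded sets. Indeed, the weak type maximal inequality controls the part of $u^i_j-z_j$ inside a large ball, and the part outside contributes a uniformly small amount.

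The maps $A_j^*$ are surjective. So we can choose points $y_i$ in the unit ball of $\R^k$ such that
\[
\sup_{0<t\le1}|P_tu_j^i(A_j^*y_i)-z_j|\to0\quad(j\in J),\qquad \lim_{t\to0}B(\vec u^{\,i}(y_i,t))=B(\vec u^{\,i}(y_i))\ge m_0 ;
\]
the second requirement excludes only a null set. Move along segments from $(0,1)$ to $(y_i,1)$, and then toward $(y_i,0)$. On this path $\vec u^{\,i}$ stays in $Z$, and its coordinates with $j\in J$ tend to $z_j$ uniformly as $i\to\infty$. The value of $B(\vec u^{\,i})$ changes continuously from $m+o(1)$ to a limit that is at least $m_0$. By the intermediate value theorem and the compactness of $Z$, for each $\lambda\in(m,m_0)$ there is $z^\lambda\in Z$ with
\[
B(z^\lambda)=\lambda,\qquad z^\lambda_j=z_j\quad(j\in J).
\]

\emph{Step 4: the contradiction.} Let $z^*\in Z$ be a limit point of $z^\lambda$ as $\lambda\downarrow m$. Then $B(z^*)=m$. By \eqref{cone}, $B\ge m$ on the cube
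\[
Q=\{z^*+h:\ h_j=0\ (j\in J),\ |h_j|<r\ (j\notin J)\}.
\]
On any segment in $Q$ parallel to a coordinate axis, the set $\{B=m\}$ is closed, and it is open by separate unimodality. Changing one coordinate at a time, we get $B\equiv m$ on $Q$. But $Q$ contains some $z^\lambda$, and $B(z^\lambda)>m$. \qed

\subsection{The proof of Theorem~\ref{borel}(ii)}
Changing the signs of some variables, we may assume that $B$ is nondecreasing in each of them. We may also assume that $m_0=\essinf B(\vec u)>-\infty$. Put $b_j=\sup\Omega_j\le\infty$ and fix a small $\eps>0$.

There is a lower semicontinuous function $g_j\le b_j$ on the sphere $\R^{k_j}\cup\{\infty\}$ with the following properties: $g_j>u_j$; $g_j=b_j$ at $\infty$ and at all points that are not Lebesgue points of $u_j$; and $\int g_j\,d\gamma<\int u_j\,d\gamma+\eps$. To construct it, start with a lower semicontinuous majorant of $u_j$, bounded below, given by the Vitali--Carath\'eodory theorem. Add the indicators of a sequence of small open sets covering the non-Lebesgue points, add a small multiple of $1+|y|^2$, and take the minimum with $b_j$. Write $g_j$ as an increasing limit of continuous functions $g^N_j$ on the sphere with values in $\Omega_j$.

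Let $\Sigma$ be the closure of $\{(A_j^*x)_{j=1}^n:x\in\R^k\}$ in the product of the spheres. Take $y\in\Sigma$, and let $J$ consist of those $j$ for which $y_j$ is a finite Lebesgue point of $u_j$. The range of a linear map is closed, so there is $x$ with $A_j^*x=y_j$ for all $j\in J$. The set $\{x':u_j(A_j^*x')<g_j(y_j)\}$ has density one at $x$ if $j\in J$, and it is all of $\R^k$ if $j\notin J$. So some $x'$ lies in all these sets and satisfies $B(\vec u(x'))\ge m_0$. For large $N$ we have $g_j^N>u_j(A_j^*x')$ near $y_j$, for every $j$. Hence $B(g_1^N,\dots,g_n^N)\ge m_0$ near $y$.

By compactness and monotonicity in $N$, one $N$ works on all of $\Sigma$. Theorem~\ref{main} now gives
\[
m_0\le B\Big(\int g_1^Nd\gamma,\dots,\int g_n^Nd\gamma\Big)\le B\Big(\int u_1\,d\gamma+\eps,\dots,\int u_n\,d\gamma+\eps\Big).
\]
Let $\eps\to0$. \qed

\section{Reductions of the hill condition for special $B$ and $A$}
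\label{red}

\subsection{The case $k=n-1$: inequalities of Pr\'ekopa--Leindler type}
Let $H$ be a $C^2$ function on an open box in $\R^k$, and let $b\in\R^k$ have nonzero coordinates. Let $\CC(b)$ be the set of $k\times k$ matrices $C\ge0$ with all $c_{jj}=1$ and $\La Cb,b\Ra=1$.

\begin{cor}\label{PL}
Fix $d\ge1$. The implication
\begin{multline}\label{PLimp}
h\Big(\sum_{j=1}^k b_jx_j\Big)\ge H\big(u_1(x_1),\dots,u_k(x_k)\big)\ \text{ a.e. on }(\R^d)^k\\
\Longrightarrow\quad\int h\,d\gamma\ge H\Big(\int u_1\,d\gamma,\dots,\int u_k\,d\gamma\Big)
\end{multline}
holds for all continuous data $u_j$ and all bounded continuous $h$ on $\R^d$ if and only if
\begin{equation}\label{PLcond}
\max_{C\in\CC(b)}\ \sum_{i,j=1}^k\frac{H_{ij}}{H_iH_j}\,b_ib_jc_{ij}\ge0\quad\text{wherever }H_1\cdots H_k\ne0 .
\end{equation}
Here $\max\emptyset=-\infty$. If $H$ is monotone, or if at each point at most one $H_j$ vanishes, then ``continuous'' can be replaced by ``Borel''.
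\end{cor}

\begin{proof}
Since a constant can be added to $h$, \eqref{PLimp} is \eqref{MP} for $B=u_{k+1}-H$, with $A_j=e_j\otimes I_d$ for $j\le k$ and $A_{k+1}=b\otimes I_d$. Let $J=\supp\nabla B$. If some $H_j$ vanishes, the columns of the matrices $A_j$, $j\in J$, are linearly independent. Then $\CC_J\ne\emptyset$ and only $\xi=0$ occurs in \eqref{new}, so there is no condition.

Otherwise the vectors in \eqref{new} are $\xi_{k+1}=\theta\in\R^d$ and $\xi_j=b_j\theta/H_j$. For the matrix $C\otimes I_d$, $C\in\CC(b)$, the form in \eqref{new} is $-|\theta|^2$ times the sum in \eqref{PLcond}. So \eqref{PLcond} implies the hill condition for every $d$, and is equivalent to it for $d=1$. Also, \eqref{PLimp} for some $d$ implies \eqref{PLimp} for $d=1$. It remains to apply Theorem~\ref{main} and Corollary~\ref{iff}(ii).
\end{proof}

\subsection{Sums: all inequalities of Ehrhard type}
Let $B=\sum\psi_j(u_j)$, where $\psi_j\in C^2$ and $\psi_j'\neq0$. The form in \eqref{new} is then the same for all $C\in\CC$. With $\eta_j=\psi_j'\xi_j$, admissibility means that $\CC\ne\emptyset$ and
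\begin{equation}\label{sums}
\sum_{j=1}^n\frac{\psi_j''}{(\psi_j')^2}\,|\eta_j|^2\le0\quad\text{whenever }\sum_{j=1}^n A_j\eta_j=0 .
\end{equation}
Let $\Phi$ be the Gaussian distribution function.

\begin{cor}\label{Ehr}
Let $c_1,\dots,c_n$ be nonzero real numbers. The implication
\[
\sum_{j=1}^n c_j\Phi^{-1}\big(u_j(A_j^*x)\big)\ge0\ \text{ for all }x\quad\Longrightarrow\quad\sum_{j=1}^n c_j\Phi^{-1}\Big(\int u_j\,d\gamma\Big)\ge0
\]
holds for all continuous data in $(0,1)^n$ if and only if $\CC\neq\emptyset$ and
\[
\frac{|\eta_1|}{|c_1|}=\dots=\frac{|\eta_n|}{|c_n|}\quad\text{whenever }\sum_{j=1}^n A_j\eta_j=0 .
\]
\end{cor}

\begin{proof}
For $\psi_j=c_j\Phi^{-1}$ we have $\psi_j''/(\psi_j')^2=s_j/c_j$, where $s_j=\Phi^{-1}(u_j)$. By Corollary~\ref{level} and \eqref{sums}, the condition is that $\CC\ne\emptyset$ and that each linear form $s\mapsto\sum s_j|\eta_j|^2/c_j$ is nonpositive on the hyperplane $\sum c_js_j=0$. The latter means that $(|\eta_j|^2/c_j)_j$ is a multiple of $(c_j)_j$.
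\end{proof}

\subsection{The Bellman inequality of the first type}\label{first}
Assume $A_j^*A_j=I$. Add a variable $u_0\in\R$ with $A_0=I_k$, and let $B=u_0+F(u_1,\dots,u_n)$ with $F\in C^2$. Then $T$ has full rank, $C=I_k$ is forced, and the $\xi_j$ with $j\ge1$, $F_j\neq0$, are unconstrained. On the open dense set where $\supp\nabla F$ is locally constant, the rows of $\Hess F$ with $F_j=0$ vanish. So the hill condition is $A^*A\bullet\Hess F\le0$. The best choice of $u_0$ is $-F(\vec u)$, and \eqref{MP} becomes
\[
\int F(\vec u)\,d\gamma\le F\Big(\int u_1\,d\gamma,\dots,\int u_n\,d\gamma\Big).
\]
Thus the known Gaussian Jensen inequality (\cite{Ne}, \cite{Le}, \cite[Theorems 1 and 3]{IV}) and its converse are a special case of Corollary~\ref{iff}(ii).

\section{Examples: what cannot be simplified}
\label{ex}

\begin{example}[The matrix must depend on the point]
Let $\psi\in C^2$ be positive on an interval, with $\psi'\ne0$. Take $b=(1,1,1)$ and $H=u_1\psi(u_2)+u_3$, where $u_1,u_3\in\R$. For $u_1\neq0$ the sum in \eqref{PLcond} equals
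\[
\frac1{u_1\psi}\Big(\frac{\psi\psi''}{(\psi')^2}+2c_{12}\Big).
\]
The set $\CC(b)$ is convex and contains $\sigma\sigma^*$ for $\sigma=(1,1,-1)$ and $\sigma=(1,-1,1)$. So $c_{12}$ takes all values in $[-1,1]$. By Corollary~\ref{PL}, the implication
\begin{multline*}
h(x+y+z)\ge u_1(x)\psi(u_2(y))+u_3(z)\ \text{ a.e.}\\
\Longrightarrow\quad\int h\,d\gamma\ge\Big(\int u_1\,d\gamma\Big)\,\psi\Big(\int u_2\,d\gamma\Big)+\int u_3\,d\gamma
\end{multline*}
holds for all Borel data if and only if $|\psi\psi''|\le2(\psi')^2$. Since $u_1$ takes both signs, \eqref{old} forces $\psi\psi''/(\psi')^2$ to be constant. For $\psi(s)=e^s+e^{2s}$ the implication holds and \eqref{old} fails.
\end{example}

\begin{example}[The matrix must depend on the direction]
Let $k=4$ and $n=6$. Put $a_j=e_j$ and $a_{j+3}=e_4-e_j$ for $j=1,2,3$. On a small cube around the origin consider the increasing function
\[
B=\sum_{j=1}^6u_j+\frac78(u_1^2+u_2^2+u_3^2)-\frac12(u_1+u_2+u_3)^2 .
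\]
The constraint in \eqref{new} reads $\xi_{j+3}=B_j\xi_j$ for $j\le3$ and $\sum_{j\le3}B_j\xi_j=0$. For $C\in\CC$ the form is
\[
Q_C(\xi)=\frac74\sum_{j\le3}\xi_j^2-\sum_{i,j\le3}c_{ij}\xi_i\xi_j .
\]
Given $\xi$, choose signs with $\sigma_j\xi_j=|\xi_j|$, and take $C=\sigma\sigma^*$ with $\sigma=(\sigma_1,\sigma_2,\sigma_3,0)$. Then $C\in\CC$ and $Q_C(\xi)=\frac74\sum_{j\le3}\xi_j^2-(\sum_{j\le3}|\xi_j|)^2$. On the plane $\xi_1+\xi_2+\xi_3=0$ we have $(\sum_{j\le3}|\xi_j|)^2\ge2\sum_{j\le3}\xi_j^2$. Since $2>\frac74$, we get $Q_C(\xi)\le0$ on all nearby planes as well. So $B$ satisfies the hill condition on a small cube, and \eqref{MP} holds there for all Borel data.

However, no single $C\in\CC$ serves all $\xi$ at the origin. Testing $Q_C\le0$ on $(\xi_1,\xi_2,\xi_3)=e_i-e_j$ gives $c_{ij}\le-\frac34$ for $i<j\le3$. Then $\sum_{i,j\le3}c_{ij}\le3-\frac92<0$, which contradicts $C\ge0$.
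\end{example}

\begin{example}[There is no local criterion for Borel data in general]\label{hex}
Let $a_1,a_2,a_3\in\R^2$ be unit vectors with $a_1+a_2+a_3=0$. On $\R^3$ put
\[
B(u)=\max\Big\{1,\ \min\big(\max_ju_j,\ -\min_ju_j\big)\Big\}.
\]
This function is Lipschitz. It is separately quasiconcave, because the inner minimum is taken between a nondecreasing and a nonincreasing function.

Near every point $z$, the function $B$ coincides with a function that satisfies \eqref{MP} for all Borel data. Indeed, either $B\equiv1$ near $z$, or after relabeling $z_1\ge1$ and $z_3\le-1$. In the second case, near $z$,
\[
B(u)=\max\big\{1,\ \min\big(\max(u_1,u_2),\ \max(-u_2,-u_3)\big)\big\}.
\]
The vectors $a_1,a_2$ are independent. So if $\max(u_1(\La a_1,x\Ra),u_2(\La a_2,x\Ra))\ge m$ almost everywhere, then by Fubini's theorem one of $u_1,u_2$ is at least $m$ almost everywhere. Thus $\max(u_1,u_2)$ satisfies \eqref{MP}, and so does $\max(-u_2,-u_3)$. Finally, \eqref{MP} is preserved by minima and by composition with continuous nondecreasing functions.

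In particular $B$ satisfies the hill condition, and \eqref{MP} holds for continuous data. But it fails for $u_j(y)=2\operatorname{sign}y$. For almost every $x$ both signs occur among the numbers $\La a_j,x\Ra$, so $B(\vec u(x))=2$, whereas $B(0,0,0)=1$.

So no local condition, even combined with separate quasiconcavity, describes all continuous $B$ that satisfy \eqref{MP} for Borel data. We do not give a nonlocal description for the functions that Theorem~\ref{borel} leaves out, namely the nonmonotone ones with a flat piece below the top of some coordinate line.
\end{example}

\section{Short comparison with known results}
\label{review}

\subsection*{The theorem for three functions}
For $k=2$ the set $\CC(b)$ has at most one element, and \eqref{PLcond} becomes
\[
|1-b_1^2-b_2^2|\le2|b_1b_2|,\qquad b_1^2\frac{H_{11}}{H_1^2}+(1-b_1^2-b_2^2)\frac{H_{12}}{H_1H_2}+b_2^2\frac{H_{22}}{H_2^2}\ge0 .
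\]
For $H\in C^3$ with $H_1H_2\neq0$, Corollary~\ref{PL} together with Remark~\ref{closed} is the Gaussian case of \cite[Theorem 1]{Iv}. The matrix is unique there, which is why a fixed matrix suffices. The necessity part of \cite{Iv} also covers non-Gaussian measures, which we do not consider.

\subsection*{Ehrhard and Brascamp--Lieb inequalities}
For the matrices $A_j$ in the proof of Corollary~\ref{PL}, the inequality of Corollary~\ref{Ehr} is the Ehrhard--Borell inequality \cite{Bo,Bo2,BH}; see \cite{NP,vH} for other proofs. Barthe and Huet \cite{BH} asked for a Gaussian improvement of the reverse Brascamp--Lieb inequality. Van Handel \cite{vH} found one, and noted that the logarithm cannot in general be replaced by $\Phi^{-1}$. Corollary~\ref{Ehr} lists all configurations in which the functional inequality with $\Phi^{-1}$ holds. The choice $\psi_j=c_j\log$ in \eqref{sums} leads to inequalities of forward-reverse Brascamp--Lieb type, whose theory is developed in \cite{CL}.

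\subsection*{Quasiconcave functions}
If $k=1$ and all $a_j=1$, then \eqref{MP} for Borel data says that $B$ is quasiconcave. The viscosity approach to this case is due to Barron, Goebel and Jensen \cite{BGJ}. Theorem~\ref{borel} can be viewed as a counterpart, for general linear maps, of the passage from their second order condition to quasiconcavity.

\begin{thebibliography}{99}

\bibitem{BGJ} E.~N.~Barron, R.~Goebel, R.~R.~Jensen, \emph{Quasiconvex functions and nonlinear PDEs}, Trans. Amer. Math. Soc. 365 (2013), 4229--4255.

\bibitem{BH} F.~Barthe, N.~Huet, \emph{On Gaussian Brunn--Minkowski inequalities}, Studia Math. 191 (2009), 283--304.

\bibitem{Bo} C.~Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci. Paris 337 (2003), 663--666.

\bibitem{Bo2} C.~Borell, \emph{Inequalities of the Brunn--Minkowski type for Gaussian measures}, Probab. Theory Related Fields 140 (2008), 195--205.

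\bibitem{CGG} Y.-G.~Chen, Y.~Giga, S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{CL} T.~A.~Courtade, J.~Liu, \emph{Euclidean forward-reverse Brascamp--Lieb inequalities: finiteness, structure, and extremals}, J. Geom. Anal. 31 (2021), 3300--3350.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii, P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{ES} L.~C.~Evans, J.~Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{vH} R.~van Handel, \emph{The Borell--Ehrhard game}, Probab. Theory Related Fields 170 (2018), 555--585.

\bibitem{Iv} P.~Ivanisvili, \emph{A boundary value problem and the Ehrhard inequality}, Studia Math. 246 (2019), 257--293; arXiv:1605.04840.

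\bibitem{IV} P.~Ivanisvili, A.~Volberg, \emph{Bellman partial differential equation and the hill property for classical isoperimetric problems}, arXiv:1506.03409.

\bibitem{Le} M.~Ledoux, \emph{Remarks on Gaussian noise stability, Brascamp--Lieb and Slepian inequalities}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 309--333.

\bibitem{Ne} J.~Neeman, \emph{A multidimensional version of noise stability}, Electron. Commun. Probab. 19 (2014).

\bibitem{NP} J.~Neeman, G.~Paouris, \emph{An interpolation proof of Ehrhard's inequality}, arXiv:1605.07233.

\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
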